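\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theorr}{Theorem}
\newtheorem{propp}[theorr]{Proposition}

\newcommand\R{\mathbb{R}}
\newcommand\HH{\mathcal{H}}
\newcommand\EE{\mathcal{E}}
\newcommand\ps{\partial_s}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\arctanh}{arctanh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bf A short proof of the blow-up profile theorem for the complex-valued semilinear wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Azaiez's trapping theorem and blow-up profile theorem for the one-dimensional complex-valued wave equation with power nonlinearity. The earlier proofs rest on modulation and on the spectral analysis of a non-self-adjoint operator. We replace both by one modified energy of Haraux--Jendoubi type, built from the gradient of the stationary energy. The classification of stationary solutions and the blow-up rate are proved along the way. At non-characteristic points, the convergence to the profile is exponential also in the unweighted energy norm.
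\end{abstract}

\section{Introduction}

\subsection{The problem and known results}

Let $p>1$. We study complex-valued solutions of
\begin{equation}\label{wave}
\partial_t^2u=\partial_x^2u+|u|^{p-1}u,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1),\qquad x\in\R,
\end{equation}
where $(u_0,u_1)\in H^1_{loc,u}\times L^2_{loc,u}$, that is, the $H^1\times L^2$ norms of the data on unit intervals are uniformly bounded. We set
\[
a=\frac2{p-1},\qquad f(z)=|z|^{p-1}z,\qquad F(z)=\frac{|z|^{p+1}}{p+1}.
\]
We identify $\mathbb C$ with $\R^2$, so that $f=\nabla F$ is of class $C^1$.

For real-valued solutions, Merle and Zaag found the blow-up rate in \cite{MZ03,MZ05} and the profile at non-characteristic points in \cite{MZ07}. Characteristic points are treated in \cite{MZ12,CZ}, and \cite{Z} is a recent survey. Azaiez \cite{A} proved the profile theorem for complex-valued solutions, and Azaiez and Zaag \cite{AZ} proved it for vector-valued ones. In higher dimensions, the dynamics near explicit profiles were studied by modulation in \cite{MZ16} and by semigroup methods in \cite{DS,O}. Our purpose is to give a simpler proof of the two theorems of \cite{A}.

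\medskip
A blow-up solution $u$ has a maximal domain $D_u=\{(x,t)\,|\,0\le t<T(x)\}$, where $T$ is finite and 1-Lipschitz (see \cite{Al} and Appendix \ref{appB}). A point $x_0$ is \emph{non-characteristic} if, for some $\delta_0\in(0,1)$,
\begin{equation}\label{nonchar}
\{(x,t)\neq(x_0,T(x_0))\,|\,0\le t\le T(x_0)-\delta_0|x-x_0|\}\subset D_u.
\end{equation}
For $x_0\in\R$ and $0<T\le T(x_0)$, the self-similar variables are
\begin{equation}\label{selfsim}
w_{x_0,T}(y,s)=(T-t)^au(x,t),\qquad y=\frac{x-x_0}{T-t},\qquad s=-\log(T-t),
\end{equation}
and we write $w_{x_0}=w_{x_0,T(x_0)}$. In the region $|y|<1$, $s\ge-\log T$, equation \eqref{wave} becomes
\begin{equation}\label{eqw}
\ps^2w=\mathcal Lw-a(a+1)w+f(w)-(2a+1)\ps w-2y\,\partial_y\ps w,
\end{equation}
where $\mathcal Lw=\rho^{-1}\partial_y(\rho(1-y^2)\partial_yw)$ and $\rho=(1-y^2)^a$. The energy space $\HH=\HH_0\times L^2_\rho$ is defined by the norm
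\[
\|(q_1,q_2)\|_\HH^2=\int_{-1}^1\left(|q_1|^2+|q_1'|^2(1-y^2)+|q_2|^2\right)\rho\,dy.
\]
The unweighted space $X=H^1(-1,1)\times L^2(-1,1)$ embeds continuously in $\HH$. By a \emph{solution of \eqref{eqw} on $[s_0,\infty)$} we mean a distributional solution with $(w,\ps w)\in C([s_0,\infty),\HH)$. The Lyapunov functional of Antonini and Merle \cite{AM} is
\[
E(w,\ps w)=\int_{-1}^1\left(\frac12|\ps w|^2+\frac12|\partial_yw|^2(1-y^2)+\frac{a(a+1)}2|w|^2-F(w)\right)\rho\,dy.
\]
We denote by $E(s)$ its value along a solution.

\subsection{Blow-up rate}

We need the following estimate, due to Merle and Zaag \cite{MZ03,MZ05} in the real case. For the complex case, \cite{A} sketches an adaptation of their argument in any dimension. Only dimension one matters here, and there we give a complete proof.

\begin{propp}\label{rate}{\bf (Blow-up rate at a non-characteristic point)}
If $x_0$ is a non-characteristic point of a blow-up solution $u$, there are $\eta_0=\eta_0(p)>0$ and $K>0$ such that
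\[
\forall s\ge-\log T(x_0),\qquad \eta_0\le\|(w_{x_0}(s),\ps w_{x_0}(s))\|_X\le K.
\]
\end{propp}

\subsection{Blow-up profile}

The four statements below are due to Azaiez \cite{A}. The first one lists the possible profiles. For $|\delta|<1$, let
\[
\kappa(\delta,y)=\kappa_0\frac{(1-\delta^2)^{a/2}}{(1+\delta y)^a},\qquad \kappa_0^{p-1}=a(a+1)=\frac{2(p+1)}{(p-1)^2}.
\]

\begin{propp}\label{stat}{\bf (Stationary solutions)}
The stationary solutions of \eqref{eqw} in $\HH_0$ are $0$ and the functions $e^{i\theta}\kappa(\delta,\cdot)$ with $\theta\in\R$ and $|\delta|<1$. The latter all have energy $E(\kappa_0,0)>0$.
\end{propp}

\begin{propp}\label{approach}{\bf (Convergence along subsequences)}
If $x_0$ is a non-characteristic point of a blow-up solution $u$, every sequence $s_n\to\infty$ has a subsequence along which $(w_{x_0},\ps w_{x_0})(s_n)$ converges in $X$ to some $(e^{i\theta}\kappa(\delta,\cdot),0)$. Moreover, $E(s)$ decreases to $E(\kappa_0,0)$.
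\end{propp}

The main point is that the limit does not depend on the sequence. This is a consequence of the following theorem.

\begin{theorr}\label{trap}{\bf (Trapping)}
There are $\epsilon_0,\mu_0,C_0>0$, depending only on $p$, with the following property. Let $w$ be a solution of \eqref{eqw} on $[s^*,\infty)$ such that
\begin{equation}\label{barrier}
\forall s\ge s^*,\qquad E(w(s),\ps w(s))\ge E(\kappa_0,0),
\end{equation}
and, for some $|\delta^*|<1$, $\theta^*\in\R$ and $\epsilon^*\in(0,\epsilon_0]$,
\begin{equation}\label{close}
\|(w(s^*),\ps w(s^*))-(e^{i\theta^*}\kappa(\delta^*,\cdot),0)\|_\HH\le\epsilon^*.
\end{equation}
Then there are $|\delta_\infty|<1$ and $\theta_\infty\in\R$ such that
\begin{equation}\label{param}
|\arctanh\delta_\infty-\arctanh\delta^*|+|\theta_\infty-\theta^*|\le C_0\epsilon^*
\end{equation}
and, for all $s\ge s^*$,
\begin{equation}\label{conv}
\|(w(s),\ps w(s))-(e^{i\theta_\infty}\kappa(\delta_\infty,\cdot),0)\|_\HH\le C_0\epsilon^*e^{-\mu_0(s-s^*)}.
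\end{equation}
\end{theorr}

\begin{theorr}\label{profile}{\bf (Blow-up profile at a non-characteristic point)}
Let $x_0$ be a non-characteristic point of a blow-up solution $u$. There are $|\delta_\infty|<1$, $\theta_\infty\in\R$ and $s^*\ge-\log T(x_0)$ such that $w_{x_0}$ satisfies \eqref{conv} for all $s\ge s^*$, with $\epsilon^*=\epsilon_0$. Moreover, for some $\mu_1=\mu_1(p)>0$,
\begin{equation}\label{convX}
\|(w_{x_0}(s),\ps w_{x_0}(s))-(e^{i\theta_\infty}\kappa(\delta_\infty,\cdot),0)\|_X=O(e^{-\mu_1s})\quad\text{as }s\to\infty.
\end{equation}
\end{theorr}

\noindent{\bf Remark:} In \cite{A}, the convergence in $X$ is stated without a rate. For real solutions, exponential estimates in $X$ are obtained in \cite{MZ16} by a covering argument.

\medskip
The proofs of trapping in \cite{MZ07,A,AZ} linearize the evolution around $\kappa(\delta,\cdot)$. They require eigenfunctions of the adjoint operators, coercivity of the linearized energy on the stable subspace uniformly in $\delta$, modulation equations, and a comparison between the stable and unstable components. None of these is used here.

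We write \eqref{eqw} as a damped second order gradient system on the line, where changing $\delta$ is a translation. The gradient $G(v)$ of the stationary energy measures the distance from $v$ to the non-zero stationary solutions. To see this, it is enough to know the kernels of two scalar ODEs. A combination of the energy, of $\|G(v)\|_{L^2}^2$, and of the pairing of $G(v)$ with the momentum then decays exponentially. Finally, the dissipation of energy shows that the trajectory has finite length, so it converges.

This scheme is borrowed from the theory of gradient systems. Deducing convergence from a gradient inequality goes back to \L ojasiewicz and to Simon \cite{S}. Proposition \ref{grad} below is a variant of the known inequality near a non-degenerate manifold of critical points (see Chill \cite{C} and Feehan and Maridakis \cite{FM}). The pairing of gradient and momentum is the device of Haraux and Jendoubi \cite{HJ99,HJ15} for damped wave equations. For the closely related damped Klein--Gordon equation, see Burq, Raugel and Schlag \cite{BRS}, who use the \L ojasiewicz--Simon inequality, and C\^ote, Martel and Yuan \cite{CMY}. The change of variables is that of \cite{MZ07}, and \cite{A} applies it to the stationary equation. Our contribution is to show that this method applies to \eqref{eqw}, uniformly in $\delta$, in spite of the degenerate weights and of the term $y\,\partial_y\ps w$. We also shorten the passage from trapping to the profile, which needs no covering argument. No result of the works just cited is assumed.

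\bigskip
\noindent The plan is the following.\\
In Section \ref{sec2}, we move the equation to the line and prove Proposition \ref{stat}.\\
In Section \ref{sec3}, we prove the gradient inequality.\\
In Section \ref{sec4}, we prove Proposition \ref{approach} and Theorems \ref{trap} and \ref{profile}.\\
Proposition \ref{rate} is proved in Appendix \ref{appA}, which relies only on Section \ref{sec2} and on the elementary Cauchy theory recalled in Appendix \ref{appB}.

\section{The equation on the line and its stationary solutions}\label{sec2}

\subsection{A change of variables}

Unless an interval is specified, $L^2$ and $H^1$ are spaces of complex-valued functions on $\R$. We view them as real Hilbert spaces, with the scalar products
\[
\ip gh=\re\int_\R g\bar h\,d\xi,\qquad \ip gh_A=\ip{g'}{h'}+a^2\ip gh
\]
and the norms $\|\cdot\|_2$ and $\|\cdot\|_A$. Let $A=-\partial_\xi^2+a^2$. Its inverse is the convolution with $\frac1{2a}e^{-a|\xi|}$. It is bounded from $L^2$ to $H^1$, and $\ip{A^{-1}g}h_A=\ip gh$. Set
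\begin{equation}\label{defv}
y=\tanh\xi,\qquad m=1-y^2=\partial_\xi y,\qquad v(\xi,s)=m^{a/2}w(y,s).
\end{equation}
Since $\partial_\xi=m\partial_y$ and $\partial_\xi m=-2ym$, we have $\partial_\xi w=m^{-a/2}(\partial_\xi+ay)v$, and
\begin{align*}
m^{1+a/2}\mathcal Lw&=(\partial_\xi-ay)(\partial_\xi+ay)v=-Av+a(a+1)mv,\\
m^{1+a/2}\big((2a+1)w+2y\partial_yw\big)&=(2a+m)v+2y\partial_\xi v.
\end{align*}
Also $m^{1+a/2}f(w)=f(v)$, because $ap=a+2$. So \eqref{eqw} is equivalent to
\begin{equation}\label{eqv}
m\,\ps^2v+B\ps v+Av=f(v),\qquad\text{where } B=2a+m+2y\partial_\xi.
\end{equation}
As $m=\partial_\xi y$, the operator $m+2y\partial_\xi$ is skew-symmetric. Hence, for $g,h\in H^1$,
\begin{equation}\label{propB}
\ip{Bg}h=\ip g{(4a-B)h},\qquad \ip{Bh}h=2a\|h\|_2^2,\qquad \|Bh\|_2\le C\|h\|_A.
\end{equation}

For the norms, we have $|\ps w|^2\rho\,dy=m|\ps v|^2d\xi$, $F(w)\rho\,dy=F(v)\,d\xi$ and
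\[
\left(|\partial_yw|^2(1-y^2)+a(a+1)|w|^2\right)\rho\,dy=\left(|\partial_\xi v|^2+a^2|v|^2+a\,\partial_\xi(y|v|^2)\right)d\xi.
\]
When we integrate over $|\xi|<R$, the last term gives a nonnegative boundary contribution, which tends to $0$ as $R\to\infty$ if $v\in H^1$. Therefore $w\in\HH_0$ if and only if $v\in H^1$, and
\begin{gather}
C^{-1}\|(w,\ps w)\|_\HH^2\le\|v\|_A^2+\|\sqrt m\,\ps v\|_2^2\le C\|(w,\ps w)\|_\HH^2,\label{norms}\\
E(w,\ps w)=\frac12\|\sqrt m\,\ps v\|_2^2+J(v),\qquad J(v)=\frac12\|v\|_A^2-\int_\R F(v)\,d\xi.\label{energy}
\end{gather}
The gradient of $J$ for $\ip\cdot\cdot_A$ is
\[
G(v)=v-A^{-1}f(v).
\]
Since $H^1\subset L^\infty$ and $f$ is locally Lipschitz, for $v_1,v_2$ in a bounded subset of $H^1$ we have
\begin{equation}\label{lip}
\|G(v_1)-G(v_2)-(v_1-v_2)\|_A\le C\|v_1-v_2\|_2.
\end{equation}

Finally, let $Q(\xi)=\kappa_0\cosh^{-a}\xi$. By the addition formula for $\cosh$,
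\begin{equation}\label{kappaQ}
m^{a/2}\kappa(\delta,y)=Q(\xi+z),\qquad z=\arctanh\delta.
\end{equation}
So the functions $e^{i\theta}\kappa(\delta,\cdot)$ correspond to the set
\[
\Sigma=\{Q_{\theta,z}\,|\,\theta,z\in\R\},\qquad Q_{\theta,z}=e^{i\theta}Q(\cdot+z).
\]

\noindent{\bf Remark:} Equation \eqref{eqv} is not invariant under translations in $\xi$. However, translations and rotations preserve $J$, $\Sigma$, $\|\cdot\|_2$ and $\|\cdot\|_A$, and they commute with $G$. This is why our constants will not depend on $\delta$.

\subsection{Characterization of the stationary solutions}

\begin{proof}[Proof of Proposition \ref{stat}]
The constant $\kappa_0$ solves \eqref{eqw}, so $AQ=f(Q)$. By invariance, every $V\in\Sigma$ satisfies $AV=f(V)$ and $J(V)=J(Q)=(\frac12-\frac1{p+1})\|Q\|_A^2>0$.

Conversely, let $V\in H^1\setminus\{0\}$ solve $AV=f(V)$. Then $V\in H^2\cap C^2$. The functions
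\[
\im(\bar VV')\qquad\text{and}\qquad |V'|^2-a^2|V|^2+2F(V)
\]
are constant and integrable, so they vanish. At a point $\xi_0$ where $|V|$ is maximal, we also have $\re(\bar VV')=0$. Thus $V'(\xi_0)=0$, and $|V(\xi_0)|^{p-1}=\frac{p+1}2a^2=\kappa_0^{p-1}$. By uniqueness for the ODE, $V=e^{i\theta}Q(\cdot-\xi_0)$ for some $\theta$.
\end{proof}

\subsection{Energy identities}

The next lemma contains all that we need from the evolution equation to prove Theorem \ref{trap}. Derivatives of locally absolutely continuous functions of $s$ are understood almost everywhere.

\begin{lem}\label{ident}{\bf (Energy and momentum)}
Let $w$ be a solution of \eqref{eqw} on $[s_0,\infty)$, and define $v$ by \eqref{defv}.\\
(i) We have $\ps v\in L^2_{loc}([s_0,\infty),L^2)$. The energy is locally absolutely continuous, and
\begin{equation}\label{dissip}
E'(s)=-2a\|\ps v\|_2^2=-2a\int_{-1}^1|\ps w|^2\frac\rho{1-y^2}\,dy.
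\end{equation}
(ii) If $h\in C([s_0,\infty),H^1)$ and $\ps h\in L^2_{loc}([s_0,\infty),L^2)$, then $\ip{m\ps v}h$ is locally absolutely continuous, and
\begin{equation}\label{moment}
\Big|\frac d{ds}\ip{m\ps v}h+\ip{G(v)}h_A\Big|\le C(p)\,\|\ps v\|_2\big(\|h\|_A+\|\ps h\|_2\big).
\end{equation}
\end{lem}

\begin{proof}
We mollify in time: $v^\nu(s)=\int v(s+\nu\sigma)\varphi(\sigma)\,d\sigma$, where $\varphi\in C_c^\infty(0,1)$ has integral $1$. Then $v^\nu\in C^\infty([s_0,\infty),H^1)$. Since the coefficients of \eqref{eqv} do not depend on $s$,
\begin{equation}\label{moll}
m\,\ps^2v^\nu+B\ps v^\nu+Av^\nu=f(v)^\nu\quad\text{in }H^{-1}.
\end{equation}
(i) Pairing \eqref{moll} with $\ps v^\nu$ and using \eqref{propB}, we get
\[
\frac12\Big[\|\sqrt m\,\ps v^\nu\|_2^2+\|v^\nu\|_A^2\Big]_{s_0}^{s_1}+2a\int_{s_0}^{s_1}\|\ps v^\nu\|_2^2\,ds=\int_{s_0}^{s_1}\ip{f(v)^\nu}{\ps v^\nu}\,ds.
\]
The bracket converges as $\nu\to0$, and $f(v)\in C([s_0,\infty),L^2)$. By the Cauchy--Schwarz inequality, $\ps v^\nu$ is bounded in $L^2((s_0,s_1),L^2)$. Hence $\ps v$ belongs to this space, and $\ps v^\nu=(\ps v)^\nu$ converges to it strongly. The right-hand side tends to $[\int F(v)\,d\xi]_{s_0}^{s_1}$ by the chain rule, which gives \eqref{dissip}.

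\noindent(ii) Pairing \eqref{moll} with $h^\nu$, we get
\[
\frac d{ds}\ip{m\ps v^\nu}{h^\nu}+\ip{G(v)^\nu}{h^\nu}_A=\ip{m\ps v^\nu}{\ps h^\nu}-\ip{\ps v^\nu}{(4a-B)h^\nu}.
\]
By (i), we may integrate in $s$ and let $\nu\to0$. Then \eqref{moment} follows from $m\le1$ and \eqref{propB}.
\end{proof}

\section{The linearized operator and a gradient inequality}\label{sec3}

We linearize only the stationary equation, and only at $Q$. Consider the real-linear operator on $L^2$ given by
\[
Lh=h-A^{-1}\big(f'(Q)h\big),\qquad f'(Q)h=Q^{p-1}(p\re h+i\im h).
\]

\begin{lem}\label{nondeg}{\bf (Non-degeneracy)}
Let $Y=\{h\in L^2\,|\,\ip h{AQ'}=\ip h{iAQ}=0\}$. There is $C>0$ such that $\|h\|_2\le C\|Lh\|_2$ for all $h\in Y$.
\end{lem}

\begin{proof}
The kernel of $L$ is well known (see Weinstein \cite{W}), and we recall the argument. If $Lh=0$, then $h\in H^2\cap C^2$, and $h_1=\re h$, $h_2=\im h$ satisfy
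\[
Ah_1=pQ^{p-1}h_1,\qquad Ah_2=Q^{p-1}h_2.
\]
The first equation is also solved by $Q'$, and the second by $Q$. The Wronskian of two $H^1$ solutions is constant and integrable, hence zero. So $h\in\R Q'+\R\,iQ$. If in addition $h\in Y$, then $\|h\|_A^2=\ip h{Ah}=0$. Thus $Y\cap\ker L=\{0\}$.

The operator $\mathrm{Id}-L$ is compact on $L^2$, because $e^{-a|\xi-\xi'|}Q^{p-1}(\xi')\in L^2(\R^2)$. If the lemma were false, there would be unit vectors $h_n\in Y$ with $Lh_n\to0$. A subsequence of $h_n=Lh_n+(\mathrm{Id}-L)h_n$ would then converge to a unit vector of $Y\cap\ker L$, which is impossible.
\end{proof}

Let $d_\Sigma(v)=\inf_{V\in\Sigma}\|v-V\|_A$.

\begin{prop}\label{grad}{\bf (Gradient inequality)}
There are $r_0,C>0$, depending only on $p$, such that if $v\in H^1$ and $d_\Sigma(v)\le r_0$, then
\begin{gather}
C^{-1}d_\Sigma(v)\le\|G(v)\|_A\le C\,d_\Sigma(v),\label{grad1}\\
\Big|J(v)-J(Q)-\frac12d_\Sigma(v)^2\Big|\le C\|G(v)\|_2^2.\label{grad2}
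\end{gather}
\end{prop}

\begin{proof}
As $|z|\to\infty$, $\|v-Q_{\theta,z}\|_A^2\to\|v\|_A^2+\|Q\|_A^2$ uniformly in $\theta$. So the distance $d_\Sigma(v)$ is attained if $r_0<\|Q\|_A$. By invariance, we may assume that it is attained at $Q$. Then $q=v-Q$ satisfies $\|q\|_A=d_\Sigma(v)$ and $\ip q{Q'}_A=\ip q{iQ}_A=0$, so that $q\in Y$. Since $G(Q)=0$,
\[
G(v)=Lq-A^{-1}\big(f(Q+q)-f(Q)-f'(Q)q\big).
\]
We have $\|q\|_{L^\infty}\le Cr_0$, and $f'$ is uniformly continuous on bounded sets. Hence the $L^2$ norm of the last term is $o(1)\|q\|_2$ as $r_0\to0$. For $r_0$ small, Lemma \ref{nondeg} gives
\begin{equation}\label{qL2}
\|q\|_2\le C\|G(v)\|_2.
\end{equation}
By \eqref{lip}, $\|G(v)-q\|_A\le C\|q\|_2$. Together with \eqref{qL2}, this proves \eqref{grad1}. Next, since $\ip Qq_A=\ip{f(Q)}q$,
\[
J(v)-J(Q)-\frac12\|q\|_A^2=-\int_\R\big(F(Q+q)-F(Q)-f(Q)\re q\big)\,d\xi.
\]
As $F$ is $C^2$, the right-hand side is $O(\|q\|_2^2)$, and \eqref{grad2} follows from \eqref{qL2}.
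\end{proof}

\section{Trapping and the blow-up profile}\label{sec4}

We first prove Proposition \ref{approach} and reduce Theorem \ref{profile} to Theorem \ref{trap}. We then prove Theorem \ref{trap}, using only Sections \ref{sec2} and \ref{sec3}.

\subsection{Convergence to a stationary solution}

Here $x_0$ is non-characteristic, $w=w_{x_0}$, $s_0=-\log T(x_0)$, and constants may depend on $u$ and $x_0$. Besides Proposition \ref{rate}, we use Lemma \ref{duhamel}, which upgrades convergence in $L^2(-1,1)$ to convergence in $X$.

\begin{proof}[Proof of Proposition \ref{approach}]
By Proposition \ref{rate}, the map $s\mapsto w(s)$ is bounded in $H^1(-1,1)\subset L^\infty(-1,1)$ and Lipschitz with values in $L^2(-1,1)$. By Ascoli's theorem, along a subsequence, $w(s_n+\sigma)$ converges in $L^2(-1,1)$, locally uniformly in $\sigma\in\R$, to some $W(\sigma)\in H^1(-1,1)$. Since $w$ is bounded, $W$ solves \eqref{eqw} in the sense of distributions.

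The energy $E(s)$ is bounded, so the right-hand side of \eqref{dissip} is integrable on $(s_0,\infty)$. Hence $\partial_\sigma W=0$, and $W$ is one of the functions listed in Proposition \ref{stat}. Lemma \ref{duhamel} and dominated convergence now give $(w,\ps w)(s_n)\to(W,0)$ in $X$. The lower bound in Proposition \ref{rate} excludes $W=0$. Thus $E(s_n)\to E(\kappa_0,0)$, and $E$ is nonincreasing by \eqref{dissip}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{profile} assuming Theorem \ref{trap}]
By Proposition \ref{approach}, hypotheses \eqref{barrier} and \eqref{close} hold for some $s^*$, with $\epsilon^*=\epsilon_0$. This gives \eqref{conv}. The function $h=w-e^{i\theta_\infty}\kappa(\delta_\infty,\cdot)$ is bounded. Separating the regions $1-y^2<\nu$ and $1-y^2\ge\nu$, we get for all $\nu>0$ and $s\ge s_0$
\[
\|h(s)\|_{L^2(-1,1)}^2\le C\nu+C\nu^{-a}e^{-2\mu_0s}.
\]
Taking $\nu=e^{-2\mu_0s/(a+1)}$ gives $\|h(s)\|_{L^2(-1,1)}\le Ce^{-\mu_0s/(a+1)}$. By Lemma \ref{duhamel}, \eqref{convX} holds for any positive $\mu_1<\min(\frac{\mu_0}{a+1},a+\frac12)$.
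\end{proof}

\subsection{Exponential decay}

\begin{proof}[Proof of Theorem \ref{trap}]
In this proof, all constants depend only on $p$. Define $v$ by \eqref{defv}, and set
\[
g=G(v),\qquad \EE=E(s)-E(\kappa_0,0),\qquad N=\big(\|\sqrt m\,\ps v\|_2^2+d_\Sigma(v)^2\big)^{1/2}.
\]
By \eqref{barrier}, $\EE\ge0$. The function $N$ is continuous, and $N(s^*)\le C\epsilon^*<r_0$ if $\epsilon_0$ is small. Let $[s^*,\bar s)$ be the maximal interval on which $N<r_0$. On this interval, $\|v\|_A\le\|Q\|_A+r_0$ and Proposition \ref{grad} applies.

\medskip
\noindent{\bf Step 1: Decay of the distance to $\Sigma$.} Let
\[
\Phi=\EE+\|g\|_2^2,\qquad P=\ip{m\ps v}g.
\]
By \eqref{energy} and Proposition \ref{grad}, we have $|2\EE-N^2|\le C\|g\|_2^2$ and $\|g\|_2\le CN$. Since $\EE\ge0$, it follows that
\[
C^{-1}N^2\le\Phi\le CN^2\qquad\text{and}\qquad|P|\le N\|g\|_2\le K_1\Phi
\]
for some constant $K_1$. For $K_2>0$ to be chosen, the modified energy
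\[
\Lambda=P+(K_1+1)\Phi+K_2\EE
\]
therefore satisfies $\Phi\le\Lambda\le(2K_1+1+K_2)\Phi$.

By \eqref{lip} and Lemma \ref{ident}(i), $g$ is continuous in $H^1$ and locally absolutely continuous in $L^2$, with $\|\ps g\|_2\le C\|\ps v\|_2$ on $[s^*,\bar s)$. So \eqref{dissip}, and \eqref{moment} with $h=g$, give
\begin{align*}
\EE'&=-2a\|\ps v\|_2^2,\\
\Phi'&\le C\|\ps v\|_2\|g\|_A,\\
P'&\le-\|g\|_A^2+C\|\ps v\|_2\big(\|g\|_A+\|\ps v\|_2\big).
\end{align*}
By Young's inequality, we can fix $K_2$ so large that
\[
\Lambda'\le-\frac12\big(\|g\|_A^2+\|\ps v\|_2^2\big).
\]
By \eqref{grad1} and $m\le1$, the right-hand side is at most $-N^2/C$. Hence $\Lambda'\le-2\mu_0\Lambda$ for some $\mu_0>0$, and
\begin{equation}\label{decay}
N(s)\le C\epsilon^*e^{-\mu_0(s-s^*)}\qquad\text{on }[s^*,\bar s).
\end{equation}
If $\epsilon_0$ is small, this bound is less than $r_0/2$. By continuity, $\bar s=\infty$.

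\medskip
\noindent{\bf Step 2: Convergence.} From \eqref{dissip} and $\EE(s+1)\ge0$, we get
\[
\int_s^{s+1}\|\ps v\|_2\le\Big(\frac{\EE(s)}{2a}\Big)^{1/2}\le CN(s).
\]
Summing over unit intervals and using \eqref{decay}, we find $\int_s^\infty\|\ps v\|_2\le C\epsilon^*e^{-\mu_0(s-s^*)}$. Then \eqref{lip}, \eqref{grad1} and \eqref{decay} give, for $s'\ge s\ge s^*$,
\[
\|v(s')-v(s)\|_A\le\|g(s')\|_A+\|g(s)\|_A+C\|v(s')-v(s)\|_2\le C\epsilon^*e^{-\mu_0(s-s^*)}.
\]
So $v(s)$ has a limit $V$ in $H^1$, and
\begin{equation}\label{limit}
\|v(s)-V\|_A+\|\sqrt m\,\ps v(s)\|_2\le C\epsilon^*e^{-\mu_0(s-s^*)}.
\end{equation}
We have $G(V)=0$, and $V\ne0$ because $d_\Sigma(V)=0$. By Proposition \ref{stat}, $V=Q_{\theta_\infty,z_\infty}$, where we may choose $|\theta_\infty-\theta^*|\le\pi$. In view of \eqref{norms} and \eqref{kappaQ}, estimate \eqref{limit} gives \eqref{conv} with $\delta_\infty=\tanh z_\infty$.

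\medskip
\noindent{\bf Step 3: The parameters.} There is $c>0$ such that
\begin{equation}\label{chart}
\|Q_{\theta,z}-Q\|_A\ge c\min(1,|\theta|+|z|)\qquad\text{for }|\theta|\le\pi,\ z\in\R.
\end{equation}
Near $(0,0)$, this holds because $iQ$ and $Q'$ are linearly independent. Elsewhere, it holds because the left-hand side is continuous, positive, and tends to $\sqrt2\|Q\|_A$ as $|z|\to\infty$. Let $z^*=\arctanh\delta^*$. By \eqref{close}, and \eqref{limit} at $s=s^*$,
\[
\|Q_{\theta_\infty-\theta^*,\,z_\infty-z^*}-Q\|_A=\|V-Q_{\theta^*,z^*}\|_A\le C\epsilon^*.
\]
For $\epsilon_0$ small, \eqref{chart} yields \eqref{param}.
\end{proof}

\noindent{\bf Remark:} The same proofs apply to the $\R^k$-valued equation of \cite{AZ}. One replaces $e^{i\theta}$ by a unit vector $\Omega$, the first integral $\im(\bar VV')$ by $V\wedge V'$, the direction $iQ$ by $Qe_2,\dots,Qe_k$, and $|\theta|$ in \eqref{chart} by $|\Omega-e_1|$.

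\appendix

\section{Energy estimates and the blow-up rate}\label{appA}

We prove Proposition \ref{rate}. As in \cite{AM}, nonnegativity of the energy comes from placing the vertex of the light cone below the blow-up curve. As in \cite{MZ03,MZ05,MZ07}, we multiply the equation by the solution and let the vertex vary. The trace theorem and the linear energy inequality then take the place of the interpolation and covering arguments of those papers.

\begin{lem}\label{apriori}{\bf (Solutions with nonnegative energy are bounded)}
Let $w$ be a solution of \eqref{eqw} on $[s_0,\infty)$ with $\|(w,\ps w)(s_0)\|_\HH\le M$ and $E(s)\ge0$ for all $s\ge s_0$. Then $\|v(s)\|_A\le C(p,M)$ for all $s\ge s_0$.
\end{lem}

\begin{proof}
Constants depend on $p$ and $M$. By \eqref{dissip}, $E(s)\le C$ and $\int_{s_0}^\infty\|\ps v\|_2^2\,ds\le C$. In particular $J(v)\le C$, so
\[
\ip{G(v)}v_A=(p+1)J(v)-\frac{p-1}2\|v\|_A^2\le C-\frac{p-1}2\|v\|_A^2.
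\]
Let $I=\ip{m\ps v}v$. Then $|I(s_0)|\le C$ and $|I|\le C\|\ps v\|_2\|v\|_A$. By \eqref{moment} with $h=v$ and Young's inequality,
\[
\frac{p-1}4\|v\|_A^2\le I'+C\big(1+\|\ps v\|_2^2\big).
\]
Fix $\sigma\ge s_0$, and let $\chi(s)=\max(2-|s-\sigma|,0)$ and $S=\int_{s_0}^\infty\chi^2\|v\|_A^2\,ds<\infty$. Multiplying by $\chi^2$ and integrating by parts, we get
\[
S\le C+C\int_{s_0}^\infty\chi\,\|v\|_A\|\ps v\|_2\,ds\le C+C\sqrt S.
\]
Thus $S\le C$, and the norm of $v$ in $H^1(\R\times(\sigma,\sigma+1))$ is at most $C$. By the trace theorem, $v(\sigma)$ is bounded in $H^{1/2}(\R)\subset L^{p+1}(\R)$, uniformly in $\sigma$. Hence
\[
\|v(\sigma)\|_A^2=2J(v(\sigma))+2\int_\R F(v(\sigma))\,d\xi\le C.\qedhere
\]
\end{proof}

From now on, $x_0$ is non-characteristic, $T_0=T(x_0)$ and $s_0=-\log T_0$.

\begin{lem}\label{Linfty}{\bf (Pointwise bound)}
The function $w_{x_0}$ is bounded on $(-1,1)\times[s_0,\infty)$.
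\end{lem}

\begin{proof}
Let $(x,T)\in D_u$ with $0<T\le T_0$, and let $w=w_{x,T}$. Since $u$ is bounded on the closed backward light cone with vertex $(x,T)$, we have $\|w(s)\|_{L^\infty}\to0$ as $s\to\infty$. So $\liminf E(s)\ge0$, and $E\ge0$ at all times by monotonicity. At $s=-\log T$,
\[
w=T^au_0(x+Ty),\qquad \ps w+y\partial_yw+aw=T^{a+1}u_1(x+Ty),
\]
so the initial data of $w$ are bounded in $X$, uniformly in $x$ and $T\le T_0$. Since $w(0,s)=v(0,s)$ and $H^1\subset L^\infty$, Lemma \ref{apriori} gives
\[
(T-t)^a|u(x,t)|\le C\qquad\text{for }0\le t<T,
\]
with $C$ independent of $x$ and $T$. Now let $t\ge0$ and $|x-x_0|<T_0-t$, and choose $T=T_0-\delta_0(T_0-t)$. Then $(x,T)\in D_u$ by \eqref{nonchar}, and $T-t=(1-\delta_0)(T_0-t)$. Hence $|w_{x_0}|\le C(1-\delta_0)^{-a}$.
\end{proof}

\begin{lem}\label{duhamel}{\bf (From $L^2$ to $X$)}
Let $W$ be $0$ or one of the functions $e^{i\theta}\kappa(\delta,\cdot)$. Set $h=w_{x_0}-W$ and $\beta=a+\frac12$. There is $C=C(u,x_0,W)$ such that, for all $s\ge s_0$,
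\[
\|(h,\ps h)(s)\|_X\le C\Big(e^{-\beta s}+\|h(s)\|_{L^2(-1,1)}+\int_0^{s-s_0}e^{-\beta\sigma}\|h(s-\sigma)\|_{L^2(-1,1)}\,d\sigma\Big).
\]
\end{lem}

\begin{proof}
The function $U(x,t)=(T_0-t)^{-a}W(y)$ is a constant multiple of $(T_0-t+\delta(x-x_0))^{-a}$. It is a smooth solution of the wave equation in \eqref{wave} on the closed light cone, away from the vertex $(x_0,T_0)$. The difference $\zeta=u-U$ satisfies
\begin{gather*}
\partial_x\zeta=e^{(a+1)s}\partial_yh,\qquad \partial_t\zeta=e^{(a+1)s}(\ps h+y\partial_yh+ah),\\
|\partial_t^2\zeta-\partial_x^2\zeta|=e^{(a+2)s}|f(w_{x_0})-f(W)|\le Ce^{(a+2)s}|h|,
\end{gather*}
where we used Lemma \ref{Linfty}. Let $Z(s)$ be the norm of $(\partial_yh,\ \ps h+y\partial_yh+ah)$ in $L^2(-1,1)^2$. Since $dx=e^{-s}dy$ and $dt=e^{-s}ds$, the energy inequality \eqref{cone} gives
\[
e^{\beta s}Z(s)\le e^{\beta s_0}Z(s_0)+C\int_{s_0}^se^{\beta s'}\|h(s')\|_{L^2(-1,1)}\,ds'.
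\]
It remains to note that $\|(h,\ps h)\|_X\le C(Z+\|h\|_{L^2(-1,1)})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rate}]
The upper bound follows from Lemma \ref{Linfty} and from Lemma \ref{duhamel} with $W=0$.

For the lower bound, fix $s\ge s_0$, and let $\lambda=e^{-s}$ and $w=w_{x_0}$. At $t=0$, the rescaled solution $\lambda^au(x_0+\lambda x,T_0-\lambda+\lambda t)$ has data $(w,\ps w+y\partial_yw+aw)(s)$ on $(-1,1)$. Suppose that their norm in $X$ is less than the constant $\eta$ of Appendix \ref{appB}(c). By \eqref{nonchar}, the data are defined, and belong to $H^1\times L^2$, on a neighborhood of $[-1,1]$. So their norm on $(-r,r)$ is still less than $\eta$ for some $r\in(1,2]$. Then $T(x_0)\ge T_0-\lambda+r\lambda>T_0$, a contradiction. Hence $\eta\le C(p)\|(w,\ps w)(s)\|_X$.
\end{proof}

\section{Basic properties of the wave equation}\label{appB}

Let $\Delta(x,T)=\{(x',t)\,|\,0\le t\le T-|x'-x|\}$. In one dimension, the finite energy solutions of \eqref{wave} on such a triangle are the continuous solutions of d'Alembert's equation
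\begin{equation}\label{dalembert}
u(x,t)=\frac{u_0(x+t)+u_0(x-t)}2+\frac12\int_{x-t}^{x+t}u_1+\frac12\iint_{\Delta(x,t)}f(u).
\end{equation}
They exist locally by contraction, and are unique by Gronwall's lemma. The time $T(x)$ is the supremum of those $T$ for which a solution exists on $\Delta(x,T)$. Differentiating \eqref{dalembert} gives
\begin{equation}\label{char}
(\partial_t\pm\partial_x)u(x,t)=(u_1\pm u_0')(x\pm t)+\int_0^tf(u)(x\pm(t-t'),t')\,dt'.
\end{equation}
We have used the following three standard consequences.

\medskip
\noindent{\bf (a) Continuity.} By \eqref{char}, $(u,\partial_tu)$ is continuous in time with values in $H^1\times L^2$, locally in $D_u$. Hence $(w_{x,T},\ps w_{x,T})\in C([-\log T,\infty),X)$ whenever $\Delta(x,T)\setminus\{(x,T)\}\subset D_u$. This is the case if $T<T(x)$, and also if $T=T(x)$ and $x$ is non-characteristic.

\medskip
\noindent{\bf (b) Energy inequality.} Let $I_t=\{x\,|\,|x-x_0|<T_0-t\}$, and let $\zeta$ be a finite energy solution of $\partial_t^2\zeta-\partial_x^2\zeta=\psi$ in the corresponding cone. Formula \eqref{char} with source $\psi$ and Minkowski's inequality give
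\begin{equation}\label{cone}
\|(\partial_x\zeta,\partial_t\zeta)(t)\|_{L^2(I_t)}\le\|(\partial_x\zeta,\partial_t\zeta)(0)\|_{L^2(I_0)}+\int_0^t\|\psi(t')\|_{L^2(I_{t'})}\,dt'.
\end{equation}

\noindent{\bf (c) Small data.} There is $\eta=\eta(p)>0$ such that, if $1\le r\le2$ and $\|(u_0,u_1)\|_{H^1\times L^2(-r,r)}<\eta$, then the solution exists on $\Delta(0,r)$. Indeed, the linear terms in \eqref{dalembert} are bounded by $C\eta$. Since $p>1$, for $\eta$ small the right-hand side of \eqref{dalembert} is a contraction of the ball of radius $2C\eta$ in the space of continuous functions on $\Delta(0,r)$.

\end{document}
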